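# Order-Invariant Minima and Maxima Are Definable in Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is open whether every order-invariant first-order sentence is equivalent, on finite structures, to a sentence of monadic second-order logic (MSO). This article gives a positive answer for sentences that use the order only to take least and greatest elements of sets defined from a single element. The result holds on all finite structures of every relational signature and needs neither counting nor edge-set quantifiers. It covers order-invariant two-variable logic with counting, as well as the examples of Gurevich and Potthoff, which are not first-order definable. The proof rests on an isolation lemma for linear orders. The same lemma shows that MSO with vertex-set parameters defines a spanning arborescence in every digraph that has one.

## 1 Introduction

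A sentence that mentions a linear order is *order-invariant* if its truth in a finite structure is the same for all linear orders. Gurevich showed that such first-order sentences express more than plain first-order logic (FO); see [15, 17]. The natural candidate for an order-free upper bound is MSO. Benedikt and Segoufin [4] proved this bound for bounded degree and for bounded treewidth. Elberfeld, Frickenschmidt and Grohe [11] extended it to planar graphs. A recent overview is in [12].

These results restrict the structures. One can instead restrict the sentences. Zeume and Harwath [19] proved that order-invariance is decidable for two-variable logic, and asked whether its invariant sentences can be expressed without the order. The complexity of the decision problem is now known [2, 3]. Bednarczyk and Grange [2] proved containment in FO on structures of bounded degree.

We study a restriction that allows any number of variables. The order may be consulted only through statements

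$$y=\min\{z:\psi(x,z)\}\qquad\text{and}\qquad y=\max\{z:\psi(x,z)\},$$

where $x$ is a single variable. These statements may be nested. The resulting extensions of FO and MSO are called FO[ext] and MSO[ext].

**Main Result.** *Every order-invariant MSO[ext]-sentence can be effectively translated into an MSO-sentence that is equivalent to it on all finite structures.*

The difficulty is that MSO can guess only a bounded number of bits per element. In a sparse graph this is enough to name a neighbour of every vertex, because edge sets can be coded by vertex sets [10]. In a dense graph, naming an arbitrary neighbour takes about $\log n$ bits per vertex.

Invariance, however, lets us pick the order. We pick one that maximizes a sum of path lengths. For such an order, the maxima of all sets in a given family are determined by at most one set per element. These special sets form a triangular system, and MSO can recover a triangular system from two unary relations.

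The argument also works if the order must be one in which a given monotone search visits the elements.

**Main Technical Result.** *Fix an MSO[ext]-formula and a monotone search rule. Using two set parameters for each minimum or maximum in the formula, MSO can evaluate it under some order that obeys the rule, whenever such an order exists. MSO can also check the parameters.*

| Order-invariant sentences | Structures | Upper bound |
|---|---|---|
| FO | bounded degree, bounded treewidth | MSO [4] |
| FO | planar | MSO [11] |
| two variables, with counting | bounded degree | FO [2] |
| two variables, with counting | all finite | MSO ★ |
| FO[ext] | all finite | MSO ★ |
| MSO[ext] | all finite | exactly MSO ★ |
| FO | all finite | MSO? |

*Figure 1. Order-free upper bounds. The entries proved here carry a ★.*

### Discussion

The results fall short of the general problem in the last row of Figure 1. With two parameters, minima recover the whole order, and the Main Result becomes false (Section 6). Handling all first-order sentences will therefore need a further idea.

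Invariant choice operators were studied by Blass and Gurevich [6] and by Otto [16], and invariance under search orders by Bhaskar, Lindell and Weinstein [5]. Defining auxiliary structure from guessed sets is an established method. The closest instances are the definable orders of Blumensath and Courcelle [7], the trees of laminar families of Campbell and Köhler [8], and the clique decompositions of Siebertz [18]; see also [9]. Each makes a structural assumption on its input, whereas the set families treated here are arbitrary.

Three ingredients of the proofs are classical:

- Triangular systems are the uniquely restricted matchings of [13].
- Our potential function resembles the sum of depths used to obtain depth-first spanning trees.
- Lemma 2.1 is the usual greedy argument for antimatroids [14].

### Outline

Section 2 fixes the definitions. Section 3 treats a single family of sets and contains the two combinatorial lemmas. Section 4 proves the Main Technical Result. It is applied to spanning trees in Section 5 and to order-invariance in Section 6. Section 7 lists open questions.

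## 2 Preliminaries

### 2.1 Ordered Structures

Structures are finite, non-empty and relational. The domain of $\mathfrak A$ is $A$. Linear orders are strict and are regarded as sets of pairs. MSO quantifies over elements and over subsets of $A$. Plain MSO-formulas do not mention the order.

A *search rule* is an MSO-formula $\gamma(x,X)$ in which the set variable $X$ occurs only positively. A linear order $<$ on $A$ is a *$\gamma$-order* if

$$\mathfrak A\models\gamma(a,\{b:b<a\})\quad\text{for all }a\in A.$$

If $\gamma$ is the formula *true*, then every linear order is a $\gamma$-order.

**Lemma 2.1.** *A relation $P\subseteq A^2$ is contained in a $\gamma$-order if and only if, for every $X\subsetneq A$, there is an $a\notin X$ such that $\gamma(a,X)$ holds and $X$ contains every $u$ with $(u,a)\in P$.*

*Proof.* Suppose that the $\gamma$-order $<$ contains $P$, and let $a$ be the least element outside $X$. All elements below $a$ lie in $X$. So $X$ contains the $P$-predecessors of $a$, and $\gamma(a,X)$ holds by positivity.

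Conversely, start with $X=\emptyset$ and repeatedly add an element as in the condition. The order of insertion is a $\gamma$-order containing $P$. ∎

Thus, for an MSO-definable relation $P$, MSO can say that some $\gamma$-order contains $P$.

### 2.2 Logics with Extrema

A *family* on $A$ is a sequence $(S_a)_{a\in A}$ of subsets of $A$. A formula $\psi(x,z)$ defines the family $S_a=\{b:\psi(a,b)\}$.

The logics FO[ext] and MSO[ext] have the formation rules of FO and MSO, respectively, and the following additional rule. If $\psi(x,z)$ is a formula with no free variables other than the element variables $x$ and $z$, then

$$y=\min\{z:\psi(x,z)\}\qquad\text{and}\qquad y=\max\{z:\psi(x,z)\}$$

are formulas with free variables $x,y$. We call them *extremum atoms*. Note that $\psi$ may contain extremum atoms but has no free set variables.

In $(\mathfrak A,<)$, the first atom holds of $(a,b)$ if $S_a$ is non-empty and $b$ is its least element. The second atom is interpreted dually. The symbol $<$ does not occur in formulas of these logics.

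## 3 Warm-Up: One Family and Arbitrary Orders

We begin by showing that MSO can choose an element from each set of a definable family.

**Theorem 3.1.** *For every MSO-formula $\psi(x,z)$ there is an MSO-formula $\theta(x,y,N,M)$ with the following property. In every structure there are sets $N,M$ for which $\theta$ defines a function that maps each $a$ with $S_a\neq\emptyset$ to an element of $S_a$.*

Fix a family $(S_a)_{a\in A}$. A partial map $p:A\to A$ is *triangular* for a linear order $<$ if

$$x=\max\nolimits_< S_{p(x)}\quad\text{for all }x\in\operatorname{dom}p.$$

Its *constraint relation* is

$$C(p)=\{(u,x): x\in\operatorname{dom}p,\ u\in S_{p(x)}\setminus\{x\}\}.$$

The order $<$ contains $C(p)$. Moreover, $p$ is triangular for every other linear order that contains $C(p)$.

The first lemma says that the constraints of one triangular map can fix the maxima of all sets. It holds for an arbitrary set of orders, which will matter in Section 4.

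**Lemma 3.2 (Isolation).** *Let $\mathcal O$ be a non-empty set of linear orders on $A$. There are an order ${<}\in\mathcal O$ and a map $p$, triangular for $<$, such that every ${<'}\in\mathcal O$ containing $C(p)$ satisfies*

$$\max\nolimits_{<'}S_a=\max\nolimits_{<}S_a\quad\text{whenever }S_a\neq\emptyset.$$

*Proof.* For a linear order $<$, let $D_<$ be the digraph on $A$ with an edge $(u,x)$ whenever $u\ne x$ and some $S_a$ contains $u$ and has maximum $x$. This digraph is acyclic. Let $h_<(x)$ be the number of edges on a longest path of $D_<$ that ends in $x$. Since $h_<$ increases strictly along edges, we have:

(∗) The maximum of a non-empty $S_a$ under $<$ is the unique element of $S_a$ at which $h_<$ is largest.

Choose ${<}\in\mathcal O$ so that $\sum_{x\in A}h_<(x)$ is as large as possible. For each $x$ with $h_<(x)>0$, choose an edge $(u,x)$ of $D_<$ with $h_<(u)=h_<(x)-1$. Let $p(x)$ be the index of a set that gives rise to this edge. Then $p$ is triangular for $<$. By induction on $h_<(x)$, every element $x$ is the end of a path of length $h_<(x)$ in $C(p)$.

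Now let ${<'}\in\mathcal O$ contain $C(p)$. Then $p$ is triangular for $<'$, so every pair in $C(p)$ is an edge of $D_{<'}$. It follows that $h_{<'}(x)\ge h_<(x)$ for all $x$. By the choice of $<$, equality holds for all $x$. Applying (∗) to both orders shows that they have the same maxima. ∎

The second lemma says that a triangular map is definable from its domain and its range.

**Lemma 3.3 (Decoding).** *From an MSO-formula $\psi(x,z)$, possibly with parameters, one can compute an MSO-formula $\chi(u,x,N,M)$ with the following property. If $p$ is triangular for some linear order and the family defined by $\psi$, then $\chi(u,x,\operatorname{dom}p,\operatorname{ran}p)$ defines $C(p)$.*

*Proof.* Put $N=\operatorname{dom}p$ and $M=\operatorname{ran}p$. For $x\in N$, call a set $X$ *$x$-closed* if

- $A\setminus N\subseteq X$, and
- there are no $m\in M$ and $y\ne x$ with $S_m\setminus X=\{y\}$.

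We claim that, for $x\in N$ and $m\in M$,

$$p(x)=m\iff x\in S_m\text{ and every $x$-closed set contains }S_m\setminus\{x\}.$$

The right-hand side is expressible in MSO. So the claim makes $p$, and hence $C(p)$, definable.

Let $U$ be the set of elements reachable from $x$ in $C(p)$, including $x$. Every edge of $C(p)$ ends in $N$, so $U\subseteq N$.

*From left to right.* Let $X$ be $x$-closed. We show that every $y\notin U$ lies in $X$, by induction along the acyclic relation $C(p)$. This is clear if $y\notin N$. Otherwise the elements of $S_{p(y)}\setminus\{y\}$ are the predecessors of $y$. They lie outside $U$, and hence in $X$ by induction. Since $y\neq x$, closedness gives $y\in X$.

By acyclicity, no element of $S_{p(x)}\setminus\{x\}$ is in $U$. So all of them lie in $X$. Also $x\in S_{p(x)}$, since $p$ is triangular.

*From right to left.* We first observe:

(∗∗) If $z\in N$ and $S_{p(z)}\cap U=\{y\}$, then $z=y=x$.

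Indeed, either $z=y$ or $(y,z)\in C(p)$, so $z\in U$. As $z\in S_{p(z)}$, we get $z=y$. Hence no predecessor of $y$ lies in $U$. The only element of $U$ with this property is $x$.

By (∗∗), the set $A\setminus U$ is $x$-closed. If $m=p(z)$ satisfies the right-hand side of the claim, then $S_m\cap U=\{x\}$. By (∗∗) again, $z=x$. ∎

*Proof of Theorem 3.1.* Let $\theta(x,y,N,M)$ say that $y\in S_x$ and that the relation defined by $\chi$, together with all pairs $(u,y)$ for $u\in S_x\setminus\{y\}$, is acyclic.

Apply Lemma 3.2 to the set of all linear orders, and put $N=\operatorname{dom}p$ and $M=\operatorname{ran}p$. By Lemma 3.3, $\theta(a,b,N,M)$ holds exactly if $b$ is the maximum of $S_a$ in some linear order containing $C(p)$. For non-empty $S_a$ there is exactly one such $b$. ∎

## 4 Nested Extrema and Search Orders

We now state the Main Technical Result precisely. Nested extremum atoms must all be evaluated under the same order. We achieve this by applying the isolation lemma repeatedly, each time to the orders that satisfy the constraints collected so far.

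**Theorem 4.1.** *Given a search rule $\gamma$ and an MSO[ext]-formula $\varphi(\bar v)$ with $k$ extremum atoms, one can compute MSO-formulas $\alpha(\bar Y)$ and $\varphi^*(\bar v,\bar Y)$, where $\bar Y$ consists of $2k$ set variables, such that the following holds in every structure $\mathfrak A$.*

*(a) If $\mathfrak A$ has a $\gamma$-order, then some $\bar Y$ satisfies $\alpha$.*

*(b) If $\bar Y$ satisfies $\alpha$, then there is a $\gamma$-order $<$ such that, for all $\bar a$,*

$$(\mathfrak A,<)\models\varphi(\bar a)\iff\mathfrak A\models\varphi^*(\bar a,\bar Y).$$

*Proof.* List the extremum atoms of $\varphi$, including the nested ones, as $\varepsilon_1,\dots,\varepsilon_k$, with inner atoms first. Let $\psi_i(x,z)$ be the formula inside $\varepsilon_i$. It contains only atoms $\varepsilon_j$ with $j<i$. Put $\bar Y=(N_1,M_1,\dots,N_k,M_k)$.

We define MSO-formulas $\psi_i^*$, $\pi_i(u,v)$ and $\mu_i(x,y)$ by induction, starting from $\pi_0=\textit{false}$. The formula $\pi_i$ collects the constraints of the first $i$ steps, and $\mu_i$ will replace $\varepsilon_i$.

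1. Obtain $\psi_i^*$ from $\psi_i$ by replacing each outermost atom $\varepsilon_j$ with $\mu_j$. Its parameters are among $N_j,M_j$ for $j<i$. Write $(S^i_a)_{a\in A}$ for the family it defines.

2. Let $\chi_i$ be the formula that Lemma 3.3 gives for $\psi_i^*$. If $\varepsilon_i$ is a maximum, put
$$\pi_i(u,v)=\pi_{i-1}(u,v)\vee\chi_i(u,v,N_i,M_i).$$
If it is a minimum, use $\chi_i(v,u,N_i,M_i)$ instead.

3. If $\varepsilon_i$ is a maximum, let $\mu_i(x,y)$ say that $y\in S^i_x$ and that some $\gamma$-order contains
$$\pi_i\ \cup\ \{(u,y):u\in S^i_x\setminus\{y\}\}.$$
If it is a minimum, use the pairs $(y,u)$ instead. By Lemma 2.1, this is expressible in MSO.

Let $\mathcal O_i$ be the set of $\gamma$-orders that contain $\pi_i$. For all values of the parameters we have:

(†) $\mu_i(a,b)$ holds if and only if $b$ is the required extremum of $S^i_a$ in some order from $\mathcal O_i$.

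Let $\alpha$ say that $\mathcal O_k\neq\emptyset$ and that, for every $i$ and $a$, at most one $b$ satisfies $\mu_i(a,b)$. Lemma 2.1 makes this an MSO-formula. Obtain $\varphi^*$ from $\varphi$ by replacing each outermost $\varepsilon_i$ with $\mu_i$.

*Proof of (a).* We choose the pairs $N_i,M_i$ in turn and keep $\mathcal O_i$ non-empty. The set $\mathcal O_0$ is non-empty by assumption.

At step $i$, the family $(S^i_a)_{a\in A}$ is already fixed. If $\varepsilon_i$ is a maximum, apply Lemma 3.2 to this family and to $\mathcal O_{i-1}$. If it is a minimum, apply the lemma to the reversals of the orders in $\mathcal O_{i-1}$. In both cases put $N_i=\operatorname{dom}p$ and $M_i=\operatorname{ran}p$.

By Lemma 3.3, $\mathcal O_i$ consists of the orders in $\mathcal O_{i-1}$ that contain $C(p)$, or its reversal in the case of a minimum. By Lemma 3.2, this set is non-empty, and its members agree on the required extremum of each non-empty $S^i_a$. By (†), $\mu_i$ defines a partial function. Later parameters do not occur in $\mu_i$. So $\alpha$ holds after step $k$.

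*Proof of (b).* Fix any ${<}\in\mathcal O_k$. It belongs to every $\mathcal O_i$. We show by induction on $i$ that $\varepsilon_i$, evaluated under $<$, defines the same relation as $\mu_i$.

By the induction hypothesis, $\psi_i$ and $\psi_i^*$ define the same family. If $S^i_a$ is empty, then neither $\varepsilon_i(a,b)$ nor $\mu_i(a,b)$ holds for any $b$. Otherwise let $b$ be the required extremum of $S^i_a$ under $<$. Then $\mu_i(a,b)$ holds by (†), and $\alpha$ guarantees that $b$ is the only such element.

This completes the induction. Hence $\varphi$ under $<$ and $\varphi^*$ define the same relation. ∎

## 5 Spanning Trees

With edge-set quantifiers, MSO can simply guess a spanning tree. Theorem 4.1 shows that vertex sets suffice, even in dense directed graphs.

Consider a digraph $(A,E)$ with a set $R\subseteq A$ of roots. A *spanning branching* assigns to each vertex outside $R$ one of its in-neighbours as its parent, so that following parents always leads to $R$. If $R$ is a singleton, this is a spanning arborescence.

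**Theorem 5.1.** *There are MSO-formulas $\alpha(N,M)$ and $\beta(x,y,N,M)$ over $\{E,R\}$ with the following properties. If every vertex is reachable from $R$, then some $N,M$ satisfy $\alpha$. Whenever $N,M$ satisfy $\alpha$, the formula $\beta$ defines the parent function of a spanning branching.*

*Proof.* Apply Theorem 4.1 to

$$\gamma(x,X)=R(x)\vee\exists y\,(X(y)\wedge E(y,x))$$

and

$$\varphi(x,y)=\neg R(x)\wedge y=\min\{z:E(z,x)\},$$

and put $\beta=\varphi^*$. If every vertex is reachable from $R$, then sorting the vertices by their distance from $R$ gives a $\gamma$-order.

In any $\gamma$-order, each $x\notin R$ has an in-neighbour below it. So its least in-neighbour exists and lies below it. Following parents therefore descends in the order, and it can stop only in $R$. ∎

For an undirected graph, MSO can guess and check a set $R$ with one vertex in each component. Thus three set parameters define a spanning forest of every graph. Consequently, an MSO-sentence that uses a spanning forest as an additional relation, and whose truth does not depend on which forest is used, is equivalent to a plain MSO-sentence.

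The set quantifiers inside $\beta$ cannot be avoided.

**Proposition 5.2.** *No first-order formula with set parameters defines, for suitable values of the parameters, a spanning arborescence in every rooted digraph that has one.*

*Proof.* Ajtai and Fagin [1] proved that directed $s$-$t$ reachability is not definable in existential MSO on finite digraphs. A formula as in the statement would give such a definition, as follows.

Guess a set $W$ containing $s$ and $t$, and guess the parameters. Evaluate the formula in the subgraph induced by $W$, with root $s$. Let $F$ be the set of edges of the digraph that it declares to lead from a parent to a child. Guess a set $P\subseteq W$ containing $s$ and $t$. Require that, within $P$,

- $s$ has no incoming $F$-edge and every other vertex has exactly one, and
- $t$ has no outgoing $F$-edge and every other vertex has exactly one.

These first-order conditions force a path from $s$ to $t$. If $t$ is reachable, they can be met by taking for $W$ the set of reachable vertices and for $P$ the tree path to $t$. ∎

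## 6 Order-Invariance

Let $\gamma$ be a search rule. A sentence is *$\gamma$-invariant* if, in each structure, it has the same truth value under all $\gamma$-orders. Order-invariance is the case $\gamma=\textit{true}$. The next theorem therefore contains the Main Result.

**Theorem 6.1.** *From a search rule $\gamma$ and a $\gamma$-invariant MSO[ext]-sentence $\varphi$ one can compute an MSO-sentence $\hat\varphi$ such that*

$$\mathfrak A\models\hat\varphi\iff(\mathfrak A,<)\models\varphi$$

*for every structure $\mathfrak A$ and every $\gamma$-order $<$ on it.*

*Proof.* Put $\hat\varphi=\exists\bar Y(\alpha\wedge\varphi^*)$, with the formulas of Theorem 4.1. If $\hat\varphi$ holds, then by part (b) the sentence $\varphi$ holds under some $\gamma$-order, and hence under all of them.

Conversely, suppose that $\varphi$ holds under the given $\gamma$-order, and hence under all of them. By part (a), some $\bar Y$ satisfies $\alpha$. By part (b), it also satisfies $\varphi^*$. ∎

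We next show that two-variable logic is covered, even with the counting quantifiers $\exists^{\ge k}$.

**Corollary 6.2.** *Every order-invariant sentence of two-variable logic with counting is equivalent to an MSO-sentence on all finite structures.*

*Proof.* We show by induction that every two-variable formula with at most one free variable is equivalent, on ordered structures, to an FO[ext]-formula. Only the case $\exists^{\ge k}y\,\vartheta(x,y)$ needs an argument.

The formula $\vartheta$ is a Boolean combination of atoms and of formulas with at most one free variable. Translate the latter by induction. Then distinguish the cases $y<x$, $y=x$ and $y>x$. In each case the remaining order atoms have fixed truth values. By symmetry, it suffices to express that at least $j$ elements $y<x$ satisfy a given FO[ext]-formula $\vartheta'(x,y)$.

Let $S_x=\{x\}\cup\{y:\vartheta'(x,y)\}$. The statement holds if and only if $x$ is not among the first $j$ elements of $S_x$. The $i$-th element of $S_x$ is the minimum of what remains after removing the first $i-1$ elements. By induction on $i$, it is defined by an extremum atom with the single parameter $x$.

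Now apply Theorem 6.1. ∎

The following examples show that MSO cannot be replaced by FO in the Main Result, even for FO[ext]-sentences.

**Example 6.3.** Gurevich's query asks whether a finite Boolean algebra has an even number of atoms. It is not first-order definable [15, Theorem 5.3].

Let $S_x$ be the set of atoms contained in $x$. For distinct atoms $a,b$ we have $a<b$ exactly if $a=\min S_{a\vee b}$. So FO[ext] defines the order on the atoms. It can then say that some element contains the first atom, omits the last, and contains exactly one of any two consecutive atoms.

**Example 6.4.** Potthoff's query asks whether a complete binary tree, given with its ancestor relation, has even height. It is not first-order definable; see [17].

Call the least child of a node its left child. An FO[ext]-sentence can say that the path from the root to some leaf reads left, right, …, left, right.

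Finally, the Main Result fails if extremum atoms may have two parameters. The atom

$$y=\min\{z:z=x\vee z=x'\}$$

defines the entire order. With it, an invariant MSO-sentence can say that the domain has even size. Plain MSO cannot express this over the empty signature [15].

## 7 Conclusion and Future Work

Nested minima and maxima of element-indexed sets can be fixed by finitely many set parameters, consistently with one linear order. Their invariant use therefore adds nothing to MSO, whatever the structure. The following questions remain.

1. Is every order-invariant first-order sentence equivalent to an MSO-sentence on all finite structures?
2. Does Theorem 3.1 extend to families indexed by pairs, if the chosen element may depend on the pair and not only on the set? Lemma 3.2 holds for any index set. The obstacle is that the range of $p$ is then a binary relation, which MSO cannot guess.
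3. Can MSO express that a given FO[ext]-sentence holds under *some* linear order, without the assumption of invariance?
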